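\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}

\def\Ass{\operatorname{Ass}}
\def\fb{\mathfrak{b}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\F{\mathcal{F}}
\def\ge{\geqslant}
\def\height{\operatorname{ht}}
\def\H{\mathrm{H}}
\def\Hom{\operatorname{Hom}}
\def\id{\operatorname{id}}
\def\Ker{\operatorname{Ker}}
\def\le{\leqslant}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\pd{\operatorname{pd}}
\def\Proj{\operatorname{Proj}}
\def\spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
\def\Tor{\operatorname{Tor}}
\def\type{\operatorname{type}}

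\begin{document}
\title{Derivations and conormal modules of finite injective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a regular local ring and $R=Q/I$. It is an open question whether $I$ must be a complete intersection when $I/I^2$ has finite injective dimension over $R$. In equal characteristic zero, we prove that this is so when $R$ is generically Gorenstein and either $I/I^2$ or the first Koszul homology of $I$ is torsionfree. We also prove it for all positively graded Artinian algebras, and more generally for all rings whose local rings of dimension at most one are Gorenstein or quasi-homogeneous. The proofs use the action of derivations of $Q$ on a local cohomology module containing $\omega_R$. Over an arbitrary field, we answer the question for all ideals generated by forms of one degree.
\end{abstract}
\maketitle

\section{Introduction}

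Let $I$ be an ideal of finite projective dimension in a Noetherian local ring $Q$. A theorem of Ferrand \cite{F} and Vasconcelos \cite{V} says that $I$ is a complete intersection as soon as $I/I^2$ is free over $Q/I$. Vasconcelos \cite{V2} conjectured that finite projective dimension of $I/I^2$ is already enough. Avramov and Herzog \cite{AH} confirmed this for graded algebras in characteristic zero by means of the Euler derivation, and Briggs \cite{B} settled the general case. This paper concerns the injective counterpart of the conjecture; see \cite{HMN}, \cite[Section 5]{A}, \cite[Question 4.7]{GT}, and \cite{GK}.

\medskip
\noindent\textbf{Question.}
Suppose that $R=Q/I$, where $Q$ is a regular local ring, and that
$$\id_R(I/I^2)<\infty.$$
Is $I$ a complete intersection?
\medskip

By Briggs's theorem, the whole problem is to show that $R$ is Gorenstein. Asgharzadeh \cite{A} did this for powers of prime ideals, among other cases, and Gheibi and Takahashi \cite{GT} for almost complete intersections. Gheibi and Kimura \cite{GK} treated licci ideals, monomial ideals, normal domains with torsionfree class group, and ideals satisfying certain numerical conditions, such as $\mu(I)\le\height(I)+2$.

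The maximal Cohen--Macaulay modules of finite injective dimension are the direct sums of copies of $\omega_R$. Thus the counterpart of the theorem of Ferrand and Vasconcelos is the case $I/I^2\cong\omega_R^{\oplus a}$. The results above leave even this case open, both for prime ideals and for graded Artinian algebras. We settle both in characteristic zero, with no condition on the linkage class or on the number of generators. Our first theorem applies in particular to reduced rings.

\medskip
\noindent\textbf{Theorem A.}
\emph{Let $Q$ be a regular local ring containing $\mathbb{Q}$, and let $R=Q/I$ be generically Gorenstein with $\id_R(I/I^2)<\infty$. If $I/I^2$ or the Koszul homology $\H_1(I)$ is torsionfree over $R$, then $I$ is a complete intersection.}
\medskip

The proof shows that, in a minimal counterexample, every derivation of $Q$ would preserve the ideal of entries of a minimal presentation matrix of $\omega_R$. This is impossible in a power series ring of characteristic zero.

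For an Artinian ring, being generically Gorenstein is the desired conclusion, so a different argument is needed. We give one in the graded case, where the Euler derivation determines the degree of a distinguished generator of $\omega_R$.

\medskip
\noindent\textbf{Theorem B.}
\emph{Let $Q$ be a positively graded polynomial ring over a field of characteristic zero, let $I$ be a homogeneous ideal, and put $R=Q/I$. Assume $\id_R(I/I^2)<\infty$. Then $I$ is a complete intersection in each of the following cases:
\begin{enumerate}[\rm (1)]
\item $R$ is Artinian or, more generally, $I/I^2$ is Cohen--Macaulay.
\item $R$ is generically Gorenstein and $\depth(I/I^2)\ge\dim R-1$.
\item $R$ is level, that is, $\omega_R$ is generated in one degree.
\end{enumerate}}
\medskip

Call a local ring \emph{quasi-homogeneous} if its completion is isomorphic to the completion of a finitely generated positively graded algebra over a field at the irrelevant ideal. Theorem B leads to a criterion which requires no grading on $R$ itself.

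\medskip
\noindent\textbf{Theorem C.}
\emph{Let $Q$ be a regular local ring containing $\mathbb{Q}$, and let $R=Q/I$ satisfy $\id_R(I/I^2)<\infty$. If $R_\p$ is Gorenstein or quasi-homogeneous for each prime $\p$ of height at most one, then $I$ is a complete intersection.}
\medskip

In characteristic zero, this answers the question for all affine semigroup rings, normal or not, and for all subspace arrangements. Our last theorem holds in every characteristic. It covers, for instance, all algebras defined by quadrics.

\medskip
\noindent\textbf{Theorem D.}
\emph{Let $Q$ be a standard graded polynomial ring over a field, let $I$ be generated by forms of one degree, and put $R=Q/I$. If $\id_R(I/I^2)<\infty$, then $I$ is a complete intersection.}
\medskip

We do not answer the question in full. Remark \ref{left} describes what remains in characteristic zero.

Section 2 constructs a reduction of $I$ from one generator of $\omega_R$ and passes to dimension at most one. Section 3 contains the main computation with derivations and the proof of Theorem A. Theorems B, C, and D are proved in Section 4.

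\begin{conv}
From now on, $(Q,\n,k)$ is either a regular local ring or a positively graded polynomial ring $k[X_1,\ldots,X_n]$ with irrelevant ideal $\n$. In the second case, ideals, generators, and presentations are homogeneous, and homological invariants are computed at $\n$. In a polynomial or power series ring we write $\partial_j=\partial/\partial X_j$. We fix a nonzero proper ideal $I$ of height $g$, put $R=Q/I$ and $C=I/I^2$, and \emph{assume throughout that $\id_RC<\infty$.}

The ring $R$ is then Cohen--Macaulay \cite[Section 9.6]{BH}. Put $\omega=\Ext^g_Q(R,Q)$, with no shift in the graded case, and $M=\Hom_R(\omega,C)$. By Sharp's theorem \cite{Sh} (see also \cite[Exercises 3.3.28 and 9.6.5]{BH}), evaluation is an isomorphism $\omega\otimes_RM\to C$, and
$$
\Tor^R_{>0}(\omega,M)=0,\qquad \pd_RM=\dim R-\depth C.
$$
Choose minimal generators $w_1,\ldots,w_r$ of $\omega$ and $m_1,\ldots,m_a$ of $M$, and let $f_{iv}\in I$ lift $m_v(w_i)$. The $ra$ elements $f_{iv}$ generate $I$ minimally. If $r=1$, then $R$ is Gorenstein and $\pd_RC<\infty$, so $I$ is a complete intersection by \cite[Theorem A]{B}. We use this freely, also for localizations of $R$.

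In equal characteristic we may complete $Q$ or extend its coefficient field. These are flat maps of regular rings, so their fibers are Gorenstein. Hence they preserve our assumption and the property of being Gorenstein in a given codimension, as well as $r$, $a$, $g$, and $\pd_RM$.
\end{conv}

\section{Reductions}

In this section, we show that a single row of the matrix $(f_{iv})$ generates $I$ up to integral closure. Everything rests on the following lemma. It applies the involution of $\Hom_R(\omega,R)$, studied by Huneke and Vraciu \cite[Section 2]{HV}, to maps which come from derivations.

\begin{lem}\label{transpose}
Let $\partial$ be a derivation of $Q$. There are elements $h_{lv}\in Q$ such that, for all $i,l,u,v$,
\begin{align}
\partial(f_{iv})\,w_l&=h_{lv}\,w_i\quad\text{in }\omega,\label{t1}\\
\partial(f_{iv})\,f_{lu}&\equiv h_{lv}\,f_{iu}\pmod{I^2}.\label{t2}
\end{align}
If $R$ is generically Gorenstein, one can take $h_{lv}=\partial(f_{lv})$.
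\end{lem}

\begin{proof}
The derivation induces an $R$-linear map $C\to R$. Let $\psi_v:\omega\to R$ be its composite with $m_v$. The endomorphism $w\mapsto\psi_v(w)w_l$ of $\omega$ is multiplication by some $h_{lv}\in Q$. This gives \eqref{t1}, and applying $m_u$ gives \eqref{t2}. If $R$ is generically Gorenstein, then $\omega$ is cyclic at each of its associated primes. The element $\psi_v(w_i)w_l-\psi_v(w_l)w_i$ vanishes at these primes, so it is zero.
\end{proof}

We write $h^j_{lv}$ for the elements attached to $\partial_j$. Let $\F=\bigoplus_{m\ge0}I^m/\n I^m$ be the fiber cone of $I$. Its dimension is the analytic spread $\ell(I)$, which is at least $g$. For $f$ in $I$ or in $C$, let $f^\circ$ be its image in the degree one part of $\F_{\mathrm{red}}$.

\begin{thm}\label{reduction}
Suppose that $Q$ is a power series ring or a graded polynomial ring over an algebraically closed field $k$ of characteristic zero. After renumbering the $w_i$, there is a $Q$-linear map $s:\omega\to k$ with $s(w_1)=1$ such that
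$$
m_v(w)^\circ=s(w)f_{1v}^\circ\qquad\text{for all $w\in\omega$ and all $v$.}
$$
In particular, $J=(f_{11},\ldots,f_{1a})$ is a reduction of $I$.
\end{thm}

\begin{proof}
We may assume $Q=k[[X_1,\ldots,X_n]]$. Let $Y$ be the blowup of $\spec Q$ along $I$. The $f_{iv}$ embed its closed fiber $Y_0=\Proj\F$ in the projective space of $r\times a$ matrices over $k$. For $0\ne\boldsymbol{s}\in k^r$, let $L_{\boldsymbol{s}}$ be the linear subspace of matrices all of whose columns are multiples of $\boldsymbol{s}$. We claim that each irreducible component of $Y_0$ lies in some $L_{\boldsymbol{s}}$.

Let $\eta$ be the generic point of a component. Choose a discrete valuation ring dominating $\mathcal{O}_{Y,\eta}$, and write its completion as $K[[t]]$ with $k\subseteq K$. Then $IK[[t]]=(t^e)$ for some $e\ge1$. Let $A_{iv}\in K$ be the coefficient of $t^e$ in $f_{iv}$. The matrix $(A_{iv})$ is a $K$-valued point of $Y_0$ with image $\eta$.

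Let $D$ be either $t\,d/dt$ or the coefficientwise extension to $K[[t]]$ of a $k$-derivation of $K$. It preserves each ideal $(t^m)$. Thus $D(X_j)\in(t)$, and $D(f)=\sum_j\partial_j(f)D(X_j)$ for $f\in Q$. Putting $H_{lv}=\sum_jh^j_{lv}D(X_j)$, we get from \eqref{t2} that
\begin{equation}\label{arc}
D(f_{iv})f_{lu}\equiv H_{lv}f_{iu}\pmod{t^{2e+1}}.
\end{equation}
Taking $i,u$ with $A_{iu}\ne0$ shows that $H_{lv}\in(t^e)$. Let $B^D_{lv}$ be its coefficient of $t^e$.

Now fix $l,u$ with $A_{lu}\ne0$, and compare the coefficients of $t^{2e}$ in \eqref{arc}. For $D=t\,d/dt$ we obtain $eA_{iv}A_{lu}=B^D_{lv}A_{iu}$. Hence every column of $(A_{iv})$ is a multiple of the $u$-th one. For a $k$-derivation $D$ of $K$ and $v=u$, we obtain $D(A_{iu})A_{lu}=B^D_{lu}A_{iu}$. The case $i=l$ gives $B^D_{lu}=D(A_{lu})$, and therefore $D(A_{iu}/A_{lu})=0$ for all $i$. An element of $K$ killed by all $k$-derivations is algebraic over $k$, so $A_{iu}/A_{lu}\in k$. This proves the claim.

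Two subspaces of the form $L_{\boldsymbol{s}}$ are equal or disjoint, while $Y_0$ is connected by Zariski's main theorem \cite[Corollary III.11.4]{Ha}. Thus $Y_0$ lies in one $L_{\boldsymbol{s}}$ as a set. Renumber and rescale so that $\boldsymbol{s}=(1,s_2,\ldots,s_r)$, and define $s(w_i)=s_i$. The linear forms $f_{iv}-s_if_{1v}$ are nilpotent in $\F$, which gives the formula. In particular, the $f_{1v}^\circ$ generate the irrelevant ideal of $\F_{\mathrm{red}}$, so $J$ is a reduction of $I$.
\end{proof}

\begin{cor}\label{codim}
Let $Q$ be a regular local ring containing $\mathbb{Q}$.
\begin{enumerate}[\rm (1)]
\item One has $\type(R)\,\ell(I)\le\mu(I)$. Hence $I$ is a complete intersection if $\mu(I)<2\ell(I)$.
\item If $R_\p$ is Gorenstein whenever $\height\p\le1$, then $I$ is a complete intersection.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that Theorem \ref{reduction} applies. Then $\ell(I)\le a$, and (1) follows since $\mu(I)=ra$.

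For (2), let $\height\p\le1$. The complete intersection $I_\p$ has no proper reduction, so the module $(\omega/Rw_1)\otimes_RM\cong I/(J+I^2)$ vanishes at $\p$. As $M_\p\ne0$, the element $w_1$ generates $\omega_\p\cong R_\p$. Thus $w_1:R\to\omega$ is a map of maximal Cohen--Macaulay modules which is bijective in codimension at most one. It is therefore bijective, and $r=1$.
\end{proof}

\section{Generically Gorenstein rings}

In this section, we prove Theorem A. By Corollary \ref{codim}, the essential case is that of dimension one, where $\pd_RM\le1$. The plan is to differentiate the generators of $\omega$ inside a larger module, and then to add correction terms which bring the derivatives back into $\omega$.

Choose a regular sequence $\boldsymbol{\gamma}=\gamma_1,\ldots,\gamma_g$ in $I$ and put $E=\H^g_{(\boldsymbol{\gamma})}(Q)$. The other local cohomology modules of $Q$ with this support vanish, so $\Ext^i_Q(R,E)\cong\Ext^{g+i}_Q(R,Q)$. Consequently
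$$
(0:_EI)=\omega\qquad\text{and}\qquad\Ext^i_Q(R,E)=0\quad\text{for }i>0.
$$
A derivation $\partial$ of $Q$ acts on the \v{C}ech complex of $\boldsymbol{\gamma}$, and hence on $E$. This action satisfies the Leibniz rule and is $Q$-linear in $\partial$. In particular,
$$
f\,\partial(w)=-\partial(f)\,w\qquad\text{for }f\in I\text{ and }w\in\omega.
$$

Assume $\pd_RM\le1$ up to the end of Proposition \ref{stable}. Let $\Lambda=(\lambda_{v\beta})$ be an $a\times b$ matrix over $Q$ lifting a minimal presentation matrix of $M$, where $b=0$ if $M$ is free. There is an exact sequence
$$
0\to\omega^{\oplus b}\xrightarrow{\ \Lambda\ }\omega^{\oplus a}\to C\to0.
$$
Let $P$ be the free $Q$-module with basis $\{e_{iv}\}$. Define $\pi:P\to I$ by $\pi(e_{iv})=f_{iv}$. Define $\phi=(\phi_1,\ldots,\phi_a):P\to\omega^{\oplus a}$ by $\phi_v(e_{iv})=w_i$ and $\phi_v(e_{iu})=0$ for $u\ne v$. The maps $\pi$ and $\phi$ induce the same map $P\to C$. Hence there is a unique linear map
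$$
\zeta=(\zeta_1,\ldots,\zeta_b):\Ker\pi\to\omega^{\oplus b}\qquad\text{with}\qquad\phi(z)=\Lambda\zeta(z).
$$
Note that $\zeta(z)$ depends only on $\phi(z)$, and that $\phi(IP)=0$. The correction terms come from the next lemma.

\begin{lem}\label{Phi}
Let $N$ be the module of pairs $(c,y)\in Q^{\oplus a}\oplus P^{\oplus b}$ such that $\sum_vc_v\lambda_{v\beta}=\pi(y_\beta)$ for all $\beta$. There is a $Q$-linear map $\Phi:N\to E$ with the following properties.
\begin{enumerate}[\rm (1)]
\item $\pi(p)\,\Phi(c,y)=\sum_vc_v\phi_v(p)$ for all $p\in P$.
\item If $c_v=\pi(p_v)$ with $p_v\in P$ for all $v$, then
$$
\Phi(c,y)=\sum_v\phi_v(p_v)+\sum_\beta\zeta_\beta\Bigl(y_\beta-\sum_v\lambda_{v\beta}p_v\Bigr).
$$
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Ext^1_Q(I,E)\cong\Ext^2_Q(R,E)=0$, each $\zeta_\beta$ extends to a map $Z_\beta:P\to E$. The map $\phi_v-\sum_\beta\lambda_{v\beta}Z_\beta$ kills $\Ker\pi$, so it factors through $I$. Since $\Ext^1_Q(R,E)=0$, there is $F_v\in E$ such that
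\begin{equation}\label{Fv}
\pi(p)F_v=\phi_v(p)-\sum_\beta\lambda_{v\beta}Z_\beta(p)\qquad\text{for all }p\in P.
\end{equation}
For $p,p'\in P$, the element $\pi(p)p'-\pi(p')p$ lies in $IP\cap\Ker\pi$ and is therefore killed by $\zeta$. Thus $\pi(p)Z_\beta(p')=\pi(p')Z_\beta(p)$. Define
$$
\Phi(c,y)=\sum_vc_vF_v+\sum_\beta Z_\beta(y_\beta).
$$
By \eqref{Fv},
$$
\pi(p)\Phi(c,y)=\sum_vc_v\phi_v(p)-\sum_\beta\pi(y_\beta)Z_\beta(p)+\sum_\beta\pi(p)Z_\beta(y_\beta),
$$
and the last two sums cancel. This proves (1). For (2), apply \eqref{Fv} with $p=p_v$ and observe that $y_\beta-\sum_v\lambda_{v\beta}p_v$ lies in $\Ker\pi$.
\end{proof}

Let $\partial$ be a derivation of $Q$, and let it act coefficientwise on $P$ and $P\otimes_QP$. Define $Q$-linear maps
\begin{align*}
\psi&:P\to Q,&\psi(e_{iv})&=\partial(f_{iv}),\\
\pi_2&:P\otimes_QP\to I^2,&\pi_2(p\otimes p')&=\pi(p)\pi(p'),\\
\Delta&:P\otimes_QP\to P,&\Delta(p\otimes p')&=\psi(p)p'+\psi(p')p.
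\end{align*}
For each $\sigma\in P$ with $\pi(\sigma)\in I^2$, fix $\widehat\sigma\in P\otimes_QP$, independently of $\partial$, with $\pi_2(\widehat\sigma)=\pi(\sigma)$. Put
$$
\sigma^\partial=\Delta(\widehat\sigma)+(\pi\otimes1)(\partial\widehat\sigma)-\partial\sigma\in P.
$$
Differentiating the equality $\pi(\sigma)=\pi_2(\widehat\sigma)$ gives $\pi(\partial\sigma)+\psi(\sigma)=\pi\Delta(\widehat\sigma)+\pi_2(\partial\widehat\sigma)$. Hence
\begin{equation}\label{lift}
\pi(\sigma^\partial)=\psi(\sigma)\qquad\text{and}\qquad\sigma^\partial\equiv\Delta(\widehat\sigma)-\partial\sigma\pmod{IP}.
\end{equation}
This applies to the elements $\sigma_{i\beta}=\sum_v\lambda_{v\beta}e_{iv}$.

\begin{lem}\label{theta}
Suppose that $R$ is generically Gorenstein. For each $i$, the element
$$
\theta_i(\partial)=\partial(w_i)+\Phi\bigl((\partial f_{iv})_v,\,(\sigma_{i\beta}^\partial)_\beta\bigr)
$$
of $E$ belongs to $\omega$, and it depends $Q$-linearly on $\partial$.
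\end{lem}

\begin{proof}
The argument of $\Phi$ lies in $N$ by \eqref{lift}, and every term is linear in $\partial$. By Lemmas \ref{Phi}(1) and \ref{transpose},
$$
f_{lu}\,\theta_i(\partial)=-\partial(f_{lu})w_i+\partial(f_{iu})w_l=0
$$
for all $l,u$. Therefore $\theta_i(\partial)\in(0:_EI)=\omega$.
\end{proof}

Let $\fb$ be the ideal of $Q$ generated by the coefficients $\rho_i$ of all relations $\sum_i\rho_iw_i=0$ over $Q$. Then $I\subseteq\fb\subseteq\n$, and $\omega/\fb\omega$ is free over $Q/\fb$ with basis $w_1,\ldots,w_r$. Recall that $I$ is \emph{syzygetic} if the natural map $\Sym_2(I)\to I^2$ is injective.

\begin{prop}\label{stable}
Suppose that $R$ is generically Gorenstein, $r\ge2$, and $\pd_RM\le1$. If $M$ is free or $I$ is syzygetic, then $(g+1)\,\partial(\fb)\subseteq\fb$ for every derivation $\partial$ of $Q$.
\end{prop}

\begin{proof}
Taking $l\ne i$ in \eqref{t1} shows that $\partial(f_{iv})\in\fb$. Thus $\psi$ takes values in $\fb$, and $\Delta$ takes values in $\fb P$.

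Fix a relation $\sum_i\rho_iw_i=0$ and put
$$
w=\sum_i\partial(\rho_i)w_i=-\sum_i\rho_i\,\partial(w_i),\qquad\tau_v=\sum_i\rho_ie_{iv}.
$$
Then $\pi(\tau_v)\in I^2$, and $\pi(\tau_v^\partial)=\sum_i\rho_i\partial(f_{iv})$ by \eqref{lift}. Lemma \ref{Phi}(2), applied with $p_v=\tau_v^\partial$, yields
\begin{equation}\label{trace}
\sum_i\rho_i\theta_i(\partial)=-w+\sum_{v=1}^a\phi_v(\tau_v^\partial)+\sum_{\beta=1}^b\zeta_\beta(z_\beta),
\qquad\text{where}\quad z_\beta=\sum_i\rho_i\sigma_{i\beta}^\partial-\sum_v\lambda_{v\beta}\tau_v^\partial.
\end{equation}
We evaluate \eqref{trace} modulo $\fb\omega$. The left side vanishes by Lemma \ref{theta}. By \eqref{lift}, we have $\phi_v(\tau_v^\partial)\equiv-\phi_v(\partial\tau_v)=-w$.

We claim that $\zeta_\beta(z_\beta)\equiv w$. There is nothing to prove if $b=0$, so assume that $I$ is syzygetic. By \eqref{lift},
\begin{equation}\label{three}
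\phi(z_\beta)=\phi\Delta(q_\beta)-\phi\Bigl(\sum_i\rho_i\,\partial\sigma_{i\beta}\Bigr)+\phi\Bigl(\sum_v\lambda_{v\beta}\,\partial\tau_v\Bigr),
\qquad q_\beta=\sum_i\rho_i\widehat\sigma_{i\beta}-\sum_v\lambda_{v\beta}\widehat\tau_v.
\end{equation}
The second term is zero, since its $v$-th component is a multiple of $\sum_i\rho_iw_i$. The third term has $v$-th component $\lambda_{v\beta}w$. It is therefore the image under $\Lambda$ of the vector with $w$ in position $\beta$ and zeros elsewhere.

For the first term, note that $\sum_i\rho_i\sigma_{i\beta}=\sum_v\lambda_{v\beta}\tau_v$, so $\pi_2(q_\beta)=0$. As $I$ is syzygetic, $q_\beta$ is a sum of tensors $p\otimes p'-p'\otimes p$, which $\Delta$ kills, and of tensors $z\otimes p$ with $z\in\Ker\pi$. For such $z$ one has $\psi(z)=-\pi(\partial z)\in I$, and hence
$$
\phi\Delta(z\otimes p)=\psi(p)\phi(z)=\Lambda\bigl(\psi(p)\zeta(z)\bigr)\in\Lambda(\fb\omega^{\oplus b}).
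$$
Since $\Lambda$ is injective on $\omega^{\oplus b}$, the claim follows from \eqref{three}.

Now \eqref{trace} gives $(1+a-b)w\in\fb\omega$. The number $a-b$ is the rank of $M$. It equals $g$, because $I$ is a complete intersection at its minimal primes. The freeness of $\omega/\fb\omega$ then shows that $(g+1)\partial(\rho_i)\in\fb$ for all $i$. The elements $\rho_i$ obtained from all relations generate $\fb$, so we are done.
\end{proof}

\begin{thm}\label{main}
Let $Q$ be a regular local ring containing $\mathbb{Q}$, and suppose that $R$ is generically Gorenstein. If $C$ or $\H_1(I)$ is torsionfree, then $I$ is a complete intersection.
\end{thm}

\begin{proof}
The kernel of $\Sym_2(I)\to I^2$ is isomorphic to a submodule of $\H_1(I)$ by \cite{SV}. It vanishes at the minimal primes of $R$, where $I$ is a complete intersection. Hence $I$ is syzygetic if $\H_1(I)$ is torsionfree.

By Corollary \ref{codim}(2), we may localize and assume $\dim R=1$. Then $\pd_RM\le1$, and $M$ is free if $C$ is torsionfree. Thus $M$ is free or $I$ is syzygetic. Both properties pass to the completion, so we may assume $Q=k[[X_1,\ldots,X_n]]$.

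Suppose $r\ge2$. By Proposition \ref{stable}, the nonzero proper ideal $\fb$ is stable under all $\partial_j$. However, a nonzero element of least order in $\fb$ has a nonzero partial derivative of smaller order. This contradiction shows that $r=1$.
\end{proof}

\begin{rem}
(1) Proposition \ref{stable} also has content in characteristic $p$. A proper ideal of $k[[X_1,\ldots,X_n]]$ that is stable under all $\partial_j$ lies in $(X_1^p,\ldots,X_n^p)$. So suppose that $p\nmid g+1$ and $I\not\subseteq(X_1^p,\ldots,X_n^p)$. If $R$ is generically Gorenstein and $C$ is Cohen--Macaulay, then $I$ is again a complete intersection.

(2) It would not suffice to assume that the reflexive hull of $I/I^2$ has finite injective dimension. In characteristic zero, the rational normal curve of degree $d\ge3$ has conormal bundle $\mathcal{O}_{\mathbb{P}^1}(-d-2)^{\oplus(d-1)}$. Its coordinate ring is not Gorenstein, although the reflexive hull of its conormal module is a direct sum of $d-1$ copies of the canonical module.
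\end{rem}

\section{Graded and quasi-homogeneous cases}

In this section, we prove Theorems B, C, and D. For graded $Q$, let $\xi=\sum_j\deg(X_j)X_j\partial_j$ be the Euler derivation. It multiplies each homogeneous element of $Q$ or $E$ by its degree.

We begin with the case where $C$ is Cohen--Macaulay, that is, $M$ is free. The maps $\phi_v$ of Section 3 then factor through $I$, and they induce the projections of $C\cong\omega^{\oplus a}$ onto its summands. We keep the name $\phi_v$ for these maps. Since $R$ need not be generically Gorenstein, the last assertion of Lemma \ref{transpose} is not available. The following lemma replaces it. Its proof uses Koszul cycles built from partial derivatives, in the manner of Herzog \cite{He}.

\begin{lem}\label{cancel}
Let $Q$ be standard graded over an algebraically closed field of characteristic zero. Suppose that $M$ is free and $g\ge2$. Take $s$ as in Theorem \ref{reduction} and put $x_v=f_{1v}$. If $f\in I$ satisfies $fx_u\in\n I^2$ for all $u$, then $s\phi_v(f)=0$ for all $v$.
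\end{lem}

\begin{proof}
Let $H=\H_1(X_1,\ldots,X_n;C)$ be the first Koszul homology of $C$ on the variables. For $x\in I$ and $c\in C$, the vector $(\partial_j(x)c)_j$ is a cycle, because $\xi(x)\in I$. Denote its class in $H$ by $[x,c]$.

For $q\in I^2$, the residues of the $\partial_j(q)$ in $C$ also form a cycle. This defines a $Q$-linear map $I^2\to H$, which kills $\n I^2$ since $\n H=0$. Applying it to $fx_u$ gives
$$
[f,\overline{x_u}]+[x_u,\overline f\,]=0.
$$
Fix $v$ and let $u\ne v$. The endomorphism $m_u\phi_v$ of $C$ kills $\overline{x_u}$. Hence $[x_u,\overline{f'}\,]=0$, where $f'\in I$ lifts $m_u\phi_v(f)$. The connecting map $H\to I^2/\n I^2$ of the sequence $0\to I^2\to I\to C\to0$ sends this class to $\deg(x_u)x_uf'$. By Theorem \ref{reduction}, it follows that
$$
0=x_u^\circ\,(f')^\circ=s\phi_v(f)\,(x_u^\circ)^2\qquad\text{in }\F_{\mathrm{red}}.
$$
If $s\phi_v(f)\ne0$, then $x_u^\circ=0$ for all $u\ne v$, so $x_v^\circ$ generates the algebra $\F_{\mathrm{red}}$. This contradicts $\dim\F\ge g\ge2$.
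\end{proof}

\begin{thm}\label{gradedCM}
Let $Q$ be a graded polynomial ring over a field of characteristic zero. If $C$ is Cohen--Macaulay, then $I$ is a complete intersection.
\end{thm}

\begin{proof}
We may assume that $k$ is algebraically closed. The substitution $X_j\mapsto X_j^{\deg X_j}$ is a finite flat graded map to a standard graded polynomial ring. It commutes with the formation of $C$ and $\omega$, and preserves $\mu(I)$ and $g$. Hence we may assume that $Q$ is standard graded. An unmixed ideal of height one is principal, so we also assume $g\ge2$.

Take $s$ as in Theorem \ref{reduction}, and put $x_v=f_{1v}$ and $d_v=\deg x_v$. We first show that
\begin{equation}\label{degree}
\deg w_1=-(d_1+\cdots+d_a).
\end{equation}
By \eqref{Fv} with $b=0$, there are $F_v\in E$ with $fF_v=\phi_v(f)$ for all $f\in I$. Put
$$
\vartheta_j=\partial_j(w_1)+\sum_vh^j_{1v}F_v\in E,\qquad x'_v=\sum_jX_jh^j_{1v}\in Q.
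$$
By \eqref{t1}, we have $f_{iu}\vartheta_j=-\partial_j(f_{iu})w_1+h^j_{1u}w_i=0$, so $\vartheta_j\in\omega$. Likewise $x'_vw_i=\xi(f_{iv})w_1=0$ for all $i$, so $x'_v\in I$. Therefore
$$
\deg(w_1)\,w_1+\sum_v\phi_v(x'_v)=\sum_jX_j\vartheta_j\in\n\omega.
$$
Applying $s$ gives $\deg w_1=-\sum_vs\phi_v(x'_v)$. Next take \eqref{t2} for $\partial_j$ with $i=l=1$, multiply by $X_j$, and sum over $j$. The result is $(d_vx_v-x'_v)x_u\in\n I^2$ for all $u$. Lemma \ref{cancel} shows that $s\phi_v(x'_v)=s\phi_v(d_vx_v)=d_v$, and \eqref{degree} follows.

Order the $x_v$ so that $d_1\ge\cdots\ge d_a$. They generate a reduction of $I$, which has height $g$. Hence $a\ge g$, and for $i\le g$ the ideal $(x_i,\ldots,x_a)$ has height at least $g-i+1$. Its forms of degree $d_i$ generate an ideal with the same radical. By prime avoidance, we can choose successively forms $\gamma_g,\ldots,\gamma_1\in I$ with $\deg\gamma_i=d_i$ which make up a regular sequence $\boldsymbol{\gamma}$. There is a degree-preserving inclusion
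$$
\omega=\Ext^g_Q(R,Q)\subseteq\Ext^g_Q(Q/(\boldsymbol{\gamma}),Q)\cong\bigl(Q/(\boldsymbol{\gamma})\bigr)(d_1+\cdots+d_g).
$$
By \eqref{degree}, it takes $w_1$ to a nonzero element of $Q/(\boldsymbol{\gamma})$ of degree $-\sum_{v>g}d_v\le0$. Such an element is a unit. Since $I$ kills it, $I=(\boldsymbol{\gamma})$.
\end{proof}

The next theorem completes the proof of Theorem B. Unlike Theorem \ref{main}, it allows both $C$ and $\H_1(I)$ to have torsion.

\begin{thm}\label{gradedone}
Let $Q$ be a graded polynomial ring over a field of characteristic zero. Suppose either that $R$ is level, or that $R$ is generically Gorenstein and $\depth C\ge\dim R-1$. Then $I$ is a complete intersection.
\end{thm}

\begin{proof}
We may assume that $k$ is algebraically closed. Put $\alpha_i=\deg w_i$ and $\delta_v=\deg m_v$, so that $\deg f_{iv}=\alpha_i+\delta_v$.

Suppose that $R$ is level and $r\ge2$. Take $s$ as in Theorem \ref{reduction}, and choose $v$ with $\delta_v$ least. Then $f=f_{2v}-s(w_2)f_{1v}$ is a nonzero form of the least degree occurring in $I$. For degree reasons, $f^m\notin\n I^m$ for all $m$. This contradicts $f^\circ=0$. Hence $r=1$ in the level case.

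In the other case we have $\pd_RM\le1$, and we show that $R$ is level. Write $\deg\lambda_{v\beta}=\varepsilon_\beta-\delta_v$. By Lemma \ref{theta},
$$
\theta_i(\xi)=\sum_j\deg(X_j)X_j\,\theta_i(\partial_j)\in\n\omega.
$$
We compute $\theta_i(\xi)$ by Lemma \ref{Phi}(2), taking $p_v=(\alpha_i+\delta_v)e_{iv}$. For $\partial=\xi$, the map $\Delta$ takes values in $IP$. So \eqref{lift} gives, modulo $IP$,
$$
\sigma_{i\beta}^\xi-\sum_v\lambda_{v\beta}p_v\equiv-\sum_v\bigl((\varepsilon_\beta-\delta_v)+(\alpha_i+\delta_v)\bigr)\lambda_{v\beta}e_{iv}=-(\alpha_i+\varepsilon_\beta)\sigma_{i\beta}.
$$
Since $\phi(\sigma_{i\beta})=(\lambda_{v\beta}w_i)_v$, the value of $\zeta_\beta$ on the left side is $-(\alpha_i+\varepsilon_\beta)w_i$. Thus
$$
\theta_i(\xi)=\Bigl(\alpha_i+\sum_v(\alpha_i+\delta_v)-\sum_\beta(\alpha_i+\varepsilon_\beta)\Bigr)w_i.
$$
The coefficient must vanish, because $w_i\notin\n\omega$. As $a-b=g$, we obtain
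$$
(g+1)\alpha_i=\sum_\beta\varepsilon_\beta-\sum_v\delta_v.
$$
The right side does not depend on $i$, so $R$ is level.
\end{proof}

We now return to local rings.

\begin{thm}\label{qh}
Let $Q$ be a regular local ring containing $\mathbb{Q}$. If $R_\p$ is Gorenstein or quasi-homogeneous for every prime $\p$ of height at most one, then $I$ is a complete intersection.
\end{thm}

\begin{proof}
By Corollary \ref{codim}(2), we need only show that these rings $R_\p$ are Gorenstein. Treat the minimal primes first, and then the primes of height one. After localizing and completing, we may assume that $R$ is complete and quasi-homogeneous, and that it is either Artinian or generically Gorenstein of dimension one.

If $I\not\subseteq\n^2$, then some partial derivative maps $C$ onto $R$. So $R$ is a direct summand of $C$, and is Gorenstein. Assume therefore that $I\subseteq\n^2$. Write $R$ as the completion of a positively graded algebra $R'=K[X_1,\ldots,X_n]/I'$ with $I'\subseteq(X_1,\ldots,X_n)^2$. The field $K$ has characteristic zero, so it lifts to $Q$. Lifts of the $X_j$ form a regular system of parameters of $Q$. Hence $Q\cong K[[X_1,\ldots,X_n]]$, with $I=I'Q$.

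It follows that $I'/I'^2$ has finite injective dimension over $R'$, and that $R'$ is either Artinian or generically Gorenstein of dimension one. Theorem \ref{gradedCM} or Theorem \ref{gradedone} now shows that $I'$ is a complete intersection.
\end{proof}

\begin{cor}
Suppose that $Q$ is local and that $R$ is a localization of one of the following algebras over a field $K$ of characteristic zero:
\begin{enumerate}[\rm (1)]
\item an affine semigroup ring $K[S]$;
\item the reduced coordinate ring of a finite union of linear subspaces of $K^n$.
\end{enumerate}
Then $I$ is a complete intersection.
\end{cor}

\begin{proof}
Both algebras are reduced. A prime $\p$ of height at most one at which the algebra is not regular is therefore minimal in the singular locus. By Theorem \ref{qh}, it suffices to show that the local ring at such a prime is quasi-homogeneous.

In (1), the singular locus is stable under the torus, so $\p$ is spanned by the monomials outside a face of $S$. An integral linear form supporting that face gives a nonnegative grading of $K[S]$ whose positive part is $\p$. Inverting the nonzero elements of degree zero yields a positively graded algebra over a field, as required.

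In (2), the singular locus is the union of the pairwise intersections of the components. So we may assume that $\p$ is generated by $X_1,\ldots,X_m$. The components containing $V(\p)$ are cut out by linear forms in these variables. Hence the local ring at $\p$ is that of a graded quotient of $K(X_{m+1},\ldots,X_n)[X_1,\ldots,X_m]$ at its irrelevant ideal.
\end{proof}

For ideals generated in one degree, the congruence \eqref{t2} becomes an equality and no assumption on the characteristic is needed. As in the monomial case \cite[Theorem D]{GK}, the decomposition $C\cong\omega\otimes_RM$ then forces $I$ to be a product.

\begin{thm}\label{equi}
Let $Q$ be a standard graded polynomial ring over a field. If $I$ is generated by forms of one degree $d$, then $I$ is a complete intersection.
\end{thm}

\begin{proof}
We use induction on $d$. Suppose first that $\partial_j(f_{iv})=0$ for all $i,v,j$. Then $k$ has characteristic $p>0$, and $I=I_0Q$ for an ideal $I_0$ of $Q_0=k[X_1^p,\ldots,X_n^p]$ generated by forms of degree $d/p$ in the $X_j^p$. Put $R_0=Q_0/I_0$. Since $Q$ is free over $Q_0$, we have
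$$
\Ext^i_{R_0}(k,I_0/I_0^2)\otimes_{R_0}R\cong\Ext^i_R(k\otimes_{R_0}R,C)=0\qquad\text{for }i\gg0.
$$
By induction $I_0$ is a complete intersection, and hence so is $I$.

Now suppose that $\partial_j(f_{iv})\ne0$ for some $i,v,j$, and assume $r\ge2$. The ideal $I^2$ is zero in degree $2d-1$. Taking the component of that degree in \eqref{t2} shows that every row of the matrix $(f_{lu})$ is proportional to the $i$-th row over the fraction field of $Q$. By unique factorization, $f_{lu}=p_lq_u$ for some forms $p_l$ and $q_u$. The forms $p_1,p_2$ are linearly independent and of the same degree, so $\deg q_u<d$. Moreover, for all $u$ and $u'$ the equalities $q_uf_{lu'}=q_{u'}f_{lu}$ give
\begin{equation}\label{koszul}
q_um_{u'}=q_{u'}m_u\qquad\text{in }M.
\end{equation}

Since $\pd_RM<\infty$, the modules $M_\p$ with $\p\in\Ass R$ are free of a common positive rank. Suppose that this rank is at least two. For such a prime $\p$, two of the generators, say $m_1$ and $m_2$, belong to a basis of $M_\p$. Then \eqref{koszul} shows first that $q_1$ is zero in $R_\p$, and then that every $q_u$ is. Hence $q_u\in I$, which is impossible as $\deg q_u<d$.

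The rank is therefore one, and $C_\p\cong\omega_\p$ for a minimal prime $\p$ of $I$. This module is faithful over $R_\p$, so it contains the socle of $Q_\p/I_\p^2$. That socle is thus simple, and $Q_\p/I_\p^2$ is Gorenstein. By Huneke's theorem \cite[Theorem 2]{Hu}, in a regular local ring containing a field, a product of two proper ideals which has height at least two never defines a Gorenstein ring. Hence $g=1$ and $I$ is principal, contrary to $r\ge2$.
\end{proof}

\begin{rem}\label{left}
Suppose that the question has a negative answer for some regular local ring containing $\mathbb{Q}$. Localize at a prime that is minimal in the non-Gorenstein locus of $R$. By Corollary \ref{codim} and Theorems \ref{main} and \ref{qh}, the resulting ring is not quasi-homogeneous, and one of the following holds:
\begin{enumerate}[\rm (1)]
\item it is Artinian;
\item it is generically a complete intersection of dimension one, and both $I/I^2$ and $\H_1(I)$ have depth zero.
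\end{enumerate}
We do not know whether either case can occur. The question also remains open in general in positive and mixed characteristic.
\end{rem}

\end{document}
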